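\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\inn}{int}

\title[Anomalous dissipation in a fixed no-slip domain]{Anomalous dissipation for the Navier--Stokes equations in a fixed domain with no-slip boundary}
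\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the incompressible Navier--Stokes equations in the three-dimensional torus, with the no-slip condition on an obstacle at rest. We construct a single obstacle, a compact set of measure zero, for which the energy dissipation stays bounded from below along a sequence of vanishing viscosities. This happens in two situations. Without any force, it holds for all Leray--Hopf solutions starting from smooth data that converge strongly to a uniform flow. Under a constant pressure gradient, it holds for a sequence of stationary solutions with bounded energy. The proof combines the relative energy inequality with an iterated homogenization towards Brinkman's law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Experiments indicate that the drag on a bluff body, and the friction in a rough pipe, become independent of the viscosity $\nu$ at large Reynolds numbers. The rate at which the fluid dissipates energy then does not vanish with $\nu$. This is called anomalous dissipation, or the zeroth law of turbulence. We refer to Eyink \cite{Ey24} for a review which stresses the role of rough walls. What has been proved for the incompressible Navier--Stokes equations (NSE) depends on how the fluid is driven and confined:
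\begin{enumerate}
\item Without boundaries, the anomaly can be produced by body forces that are adapted to the viscosity. The first example is due to Bru\`e and De Lellis \cite{BD23}, see also \cite{Ch23,CP26,Li26}.
\item If fluid is sucked through the wall, already a laminar boundary layer dissipates energy at a finite rate \cite{DSW00,YMMV24}.
\item For smooth impermeable walls at rest, and data converging in $L^2$ to those of a smooth Euler flow, Kato \cite{Ka84} showed that the inviscid limit holds if and only if the dissipation tends to zero. Whether it does so in general is unknown, see \cite{BT13}.
\end{enumerate}
The third situation is that of the experiments. Yang, Martinez, Mazzucato, and Vasseur \cite[Remark 1.3]{YMMV24} point out that no rigorous deterministic example of anomalous dissipation is known for impermeable no-slip walls. The very recent preprint \cite{BDF26} treats a fluid driven from the boundary, and records the problem without forcing as open.

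In this paper we construct such an example. The boundary is impermeable, at rest, and independent of the viscosity. The force is either zero or a constant vector. The price is that the boundary is very irregular.

\subsection{Setting}
Let $\T^3=\R^3/\mathbb Z^3$, let $K\subset\T^3$ be compact, and put $\Omega=\T^3\setminus K$. We study the unforced problem
\begin{equation}\label{NSE}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\quad \dv u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }K,\qquad u(0)=u_0,
\end{equation}
and the stationary flow driven by a constant pressure gradient of size $A>0$,
\begin{equation}\label{SNSE}
u\cdot\nabla u-\nu\Delta u+\nabla p=Ae_3,\quad \dv u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }K.
\end{equation}
The precise version of the following statement is Theorem \ref{thm:main}.

\begin{thm}[Informal statement of the main result]
There is a compact set $K$ of measure zero, with connected complement, such that along sequences $\nu\to0$:
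\begin{enumerate}[(a)]
\item all Leray--Hopf solutions of \eqref{NSE}, for suitable smooth data converging in $L^2$ to a constant vector, dissipate an amount of energy that is bounded from below;
\item \eqref{SNSE} has solutions with bounded energy and dissipation rate bounded from below.
\end{enumerate}
\end{thm}

\subsection{Elements of the proof}
A cloud of very small particles acts on the fluid through a Brinkman term $\nu mu$, where the matrix field $m$ is the density of the Stokes resistance of the cloud \cite{Al90}. Since $m$ does not depend on $\nu$, one and the same cloud can play three roles. It is impenetrable if $\nu m$ is very large, and transparent if $\nu m$ is very small. In between, if $\nu m=M$, it is a porous medium that dissipates energy at the rate $\int Mu\cdot u$.

We construct smooth obstacles $K_0\supset K_1\supset\dots$ and viscosities $\nu_k\to0$. The set $K_{k+1}$ is a cloud inside $K_k$. For $\nu_1,\dots,\nu_k$ it acts like the solid $K_k$, and for $\nu_{k+1}$ it acts like a prescribed porous medium. The final obstacle is $K=\bigcap K_k$.

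The difficulty is to keep this process going. The new porous medium has to be hidden in the old solid, and it has to be crossed by a flux of order one. Hence every $K_k$ must contain solid bodies whose shadow is a full cross-section of the torus, and we must know the flow around them at a very large Reynolds number. We avoid boundary layers by letting the porous medium steer the fluid around these bodies. More precisely, we look for a solution $U=(v,U_3)$ of
\begin{equation}\label{EB}
\partial_tU+U\cdot\nabla U=-MU,\qquad \dv U=0,
\end{equation}
that does not depend on $x_3$. Clouds of tilted spheroids realize every $M$ close to a multiple of the identity. So it is enough that the left-hand side of \eqref{EB} makes a small angle with $-U$. If $U_3$ is much larger than $|v|$ and decreases along the streamlines, the axial components dominate, and the planar flow $v$ can be bent quite freely. We bend it so that it vanishes on staggered squares, and we place solid cylinders there.

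For \eqref{NSE}, the relative energy inequality shows that all weak solutions stay close to $U$. For \eqref{SNSE}, we turn $U$ into an exact solution by a control argument, and then make this solution nondegenerate so that it survives all later steps.

\subsection{Comparison with previous results and open problems}
Bru\`e and De Lellis \cite[Section 2]{BD23} ask for examples in which the force is independent of the viscosity and of time. For long-time averages, Cheskidov \cite{Ch23} obtains the anomaly with forces that depend on both. Part (b) gives stationary solutions for one constant force, in the presence of an obstacle. Their dissipation has the order of the Doering--Foias bound \cite{DF02}. To our knowledge, part (a) is the first example in a fixed domain in which no work at all is done on the fluid. We share with \cite{JY22,BD23} the use of flows that are independent of $x_3$, but no mixing is involved here.

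Limits to the Euler--Brinkman system were derived from the NSE by a relative energy argument in \cite{Ho23}. There the domain changes with the viscosity. Lemma \ref{lem:real} below is a variant of the results of \cite{Al90,HMS19}, and is modelled on the density of classical among relaxed Dirichlet problems \cite{DMM87}.

Our result has three limitations. First, $K$ is of Cantor type, and the problem for smooth or Lipschitz boundaries remains open. Second, we only treat a sequence of viscosities. Third, the data in (a) depend on the viscosity, as they may in Kato's theorem, and we do not know if they can be kept fixed. We also make no claim about the stability of the solutions in (b).

\subsection{Structure of the remainder of the paper}
Section \ref{sec:weak} contains the notion of solution and the main result. In Section \ref{sec:media} we approximate porous media by obstacles. Section \ref{sec:proof} gives the construction and treats \eqref{NSE}. Section \ref{sec:stat} supplies the additional arguments for \eqref{SNSE}.

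\medskip
\noindent\textbf{Notation.} Integrals without a domain are taken over $\T^3$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2$, $\mathbb P$ for the Leray projection, $|M|$ for the operator norm of a matrix, and $u_h=(u_1,u_2)$. Functions and sets in $\T^2$ are extended to $\T^3$ independently of $x_3$.

\section{Notion of weak solutions and statement of the main result}\label{sec:weak}

\subsection{Weak solutions}
For a compact set $S\subset\T^3$, let $\cD_S$ be the space of smooth divergence-free fields with compact support in $\T^3\setminus S$, and let $V_S$ be its closure in $H^1(\T^3)$. If $\T^3\setminus S$ is smooth and connected, then $V_S$ consists of all divergence-free $H^1$ fields that vanish on $S$, see \cite[Section III.4]{Ga11}.

\begin{defi}
A \emph{medium} is a pair $(S,m)$, where $S$ is compact and $m$ is a measurable, locally bounded field of symmetric nonnegative matrices on $\T^3\setminus S$. We put
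\[
a(u,\phi)=\int\nabla u:\nabla\phi+mu\cdot\phi,\qquad a(u)=a(u,u),\qquad X=\{u\in V_S:\ a(u)<\infty\},
\]
and $a(u)=\infty$ for $u\in L^2\setminus X$. We identify a compact set $K$ with the medium $(K,0)$.
\end{defi}

The space $X$ is a Hilbert space with norm $(a(u)+\|u\|^2)^{1/2}$.

\begin{defi}
Let $T=1/2$. A \emph{weak solution} in a medium, with datum $u_0$, is a function $u\in L^\infty(0,T;L^2)\cap L^2(0,T;X)$ such that, for all $\phi\in X$ and almost all $t$,
\begin{gather}
(u(t),\phi)+\int_0^t(u\cdot\nabla u,\phi)+\nu a(u,\phi)\,ds=(u_0,\phi),\label{weak}\\
\tfrac12\|u(t)\|^2+\nu\int_0^ta(u)\,ds\le\tfrac12\|u_0\|^2.\label{energy}
\end{gather}
A \emph{stationary solution} is a function $u\in X$ with $(u\cdot\nabla u,\phi)+\nu a(u,\phi)=(Ae_3,\phi)$ for all $\phi\in X$. It is \emph{nondegenerate} if the operator $L:X\to X'$,
\[
\langle Lw,\phi\rangle=\nu a(w,\phi)+(u\cdot\nabla w+w\cdot\nabla u,\phi),
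\]
is injective.
\end{defi}

For a compact set $K$, every Leray--Hopf solution of \eqref{NSE} is a weak solution in this sense. Such solutions exist for $u_0\in\cD_K$ by Galerkin's method. The operator $L$ is a compact perturbation of a coercive one, hence Fredholm of index zero.

\subsection{Relative energy}
Let $u$ be a weak solution, and let $U\in C^1([0,T];X)$ be smooth. As usual, \eqref{weak} extends to the test function $U$. Combining it with \eqref{energy}, we find for $w=u-U$ and almost all $t$
\begin{equation}\label{relen}
\tfrac12\|w(t)\|^2+\nu\int_0^ta(w)\le\tfrac12\|u_0-U(0)\|^2-\int_0^t(w\cdot\nabla U,w)+(\partial_tU+U\cdot\nabla U,w)+\nu a(U,w)\,ds.
\end{equation}

\subsection{Main result}

\begin{thm}\label{thm:main}
There are a constant $A\ge1$ and a compact set $K\subset\T^3$, of Lebesgue measure zero and with connected complement, with the following properties.
\begin{enumerate}[(a)]
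\item Let $\bar u=(1,0,2A)$. There are $\nu_k\to0$ and $u_{0,k}\in\cD_K$ with $\|u_{0,k}-\bar u\|\to0$ such that every weak solution $u$ of \eqref{NSE} with viscosity $\nu_k$ and datum $u_{0,k}$ satisfies
\[
\nu_k\int_0^t\|\nabla u\|^2\,ds\ge A^2t-\frac1k\qquad\text{for all }0\le t\le\tfrac12.
\]
\item There are $\nu_k'\to0$ and solutions $u_k\in V_K$ of \eqref{SNSE} with viscosity $\nu'_k$ such that
\[
\|u_k\|\le4A,\qquad \nu_k'\|\nabla u_k\|^2=A\int u_k\cdot e_3\ge\frac{A^2}2 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item The uniform flow $\bar u$ solves the Euler equations. By \eqref{energy}, the solutions in (a) satisfy $\|u(t)\|^2\le\|\bar u\|^2-2A^2t+o(1)$. Thus the inviscid limit fails on arbitrarily short time intervals.
\item The effect is nonlinear. For the Stokes equations in $\Omega$ with the same data, the dissipation tends to zero, because the Stokes semigroup is strongly continuous.
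\item Rescale (b) to unit viscosity. Then a sequence of pressure gradients $G\to\infty$ drives fluxes of order $\sqrt G$ through one fixed periodic medium. This is a quadratic drag law.
\end{enumerate}
\end{rem}

\section{Approximation of media}\label{sec:media}

\subsection{Convergence of media}
The resolvent $\cR:H^{-1}\to X$ of a medium is defined by
\[
a(\cR g,\phi)+(\cR g,\phi)=\langle g,\phi\rangle\qquad\text{for all }\phi\in X.
\]
It maps $H^{-1}$ to $H^1$ with norm at most one, and it is symmetric on $L^2$. The \emph{distance} $d$ of two media is the norm in $\mathcal L(L^2)$ of the difference of their resolvents.

Strong convergence of resolvents is equivalent to Mosco convergence of the forms \cite[Chapter 13]{DM93}. By Rellich's theorem, it implies convergence in norm here. Hence a sequence of media converges with respect to $d$ if and only if
\begin{enumerate}
\item[($\Gamma$1)] $u_n\to u$ in $L^2$ implies $a(u)\le\liminf a_n(u_n)$, and
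\item[($\Gamma$2)] for each $u\in X$ there are $u_n\to u$ in $L^2$ with $\limsup a_n(u_n)\le a(u)$.
\end{enumerate}
In this case, by density of $L^2$ in $H^{-1}$,
\begin{equation}\label{resconv}
g_n\to g\ \text{ in }H^{-1}\quad\Longrightarrow\quad\cR_ng_n\rightharpoonup\cR g\ \text{ in }H^1 .
\end{equation}

\begin{defi}
A compact set $K\subset\{0<x_1<1/4\}$ is \emph{admissible} if it is a finite disjoint union of closed spheroids and of cylinders $\overline D\times\T$ over discs $D$, such that the projections of the open discs $D$ to the $x_2$-axis cover $\T$.
\end{defi}

Admissible sets exist, and their complements are smooth and connected.

\begin{lem}\label{lem:mono}
\begin{enumerate}[(i)]
\item If compact sets $K_n$ decrease to $K$, then $d(K_n,K)\to0$.
\item Let $K$ be admissible, and let $\zeta\ge0$ be smooth with $\{\zeta>0\}=\inn K$. For every $\delta>0$ there is $\Lambda>0$ with the following property. Every medium $(S,m)$ with $S\subset K$, $m=0$ outside $K$, and $m\ge\Lambda\zeta\Id$ outside $S$ has distance less than $\delta$ from $K$.
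\end{enumerate}
\end{lem}

\begin{proof}
For (i), the spaces $V_{K_n}$ increase, and their union contains $\cD_K$. For (ii), consider a sequence of such media with $\Lambda_n\to\infty$. On $V_K$ we have $a_n(u)=\|\nabla u\|^2$, which gives ($\Gamma$2). If $u_n\to u$ and $a_n(u_n)$ is bounded, then $u$ is a divergence-free $H^1$ field with $\zeta u=0$. Hence $u\in V_K$, and ($\Gamma$1) follows.
\end{proof}

\subsection{Realization of anisotropic Brinkman terms}
The resistance matrix $R$ of a body $E\subset\R^3$ is given by
\[
R\xi\cdot\xi=\min\Big\{\int_{\R^3}|\nabla W|^2:\ W\in\dot H^1(\R^3),\ \dv W=0,\ W=\xi\text{ on }E\Big\}.
\]
We fix a spheroid $E$, centred at the origin, for which $R$ is not a multiple of the identity. By Oberbeck's formula \cite[Section 5-11]{HB83}, any sufficiently flat one will do.

The matrices $QRQ^T$, $Q\in SO(3)$, span all symmetric matrices, since the trace-free ones form an irreducible representation. Choose finitely many rotations $Q_1,\dots,Q_J$ such that the $R_l=Q_lRQ_l^T$ span, and such that the family is invariant under left multiplication by the rotations of the cube. Then $\sum R_l$ is a positive multiple of $\Id$. Hence there are linear functionals $c_l$ with $M=\sum_lc_l(M)R_l$ and $c_l(\Id)>0$. We fix $\theta\in(0,1)$ so small that all $c_l$ are nonnegative on the convex cone
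\[
\cC=\{M=M^T:\ |M-\mu\Id|\le\theta\mu\ \text{ for some }\mu\ge0\}.
\]

\begin{lem}\label{lem:real}
Let $(S,m)$ be a medium such that $m$ takes values in $\cC$ and vanishes outside an open set $O$. Then $(S,m)$ is a limit of compact sets $S\cup E_n$, where $E_n\subset O\setminus S$ is a finite disjoint union of spheroids and $|E_n|\to0$.
\end{lem}

\begin{proof}
Multiply $m$ by the indicator functions of an exhaustion of $O\setminus S$ by compact sets. The corresponding forms increase to $a$, so they satisfy ($\Gamma$1) and ($\Gamma$2). We may therefore assume that $m$ is bounded and compactly supported in $O\setminus S$.

Divide $\T^3$ into cubes of side $\eps$ with centres $x_i$, and group them into rows of $J$ cubes. If cube $i$ is the $l$-th of its row, set $l_i=l$, and let $\gamma_i$ be $J$ times the mean of $c_l(m)$ over the row. The field $m_\eps$ which equals $\gamma_iR_{l_i}$ on cube $i$ converges to $m$ weakly-$*$ in $L^\infty$. Whenever $r_i:=\gamma_i\eps^3>0$, we insert the spheroid $x_i+r_iQ_{l_i}E$. Its resistance matrix is $r_iR_{l_i}$. Sums below run over these $i$.

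\emph{Proof of ($\Gamma$2).} By density, let $u\in\cD_S$. Given $\delta>0$, choose divergence-free fields $W_l\xi\in C_c^\infty(\R^3)$, linear in $\xi$ and equal to $\xi$ near $Q_lE$, with $\int|\nabla W_l\xi|^2\le(1+\delta)R_l\xi\cdot\xi$. Let $\Psi_i$ be a local vector potential of $u-u(x_i)$ with $|\nabla^j\Psi_i|\le C|x-x_i|^{2-j}$ for $j\le2$. Let $\psi\in C_c^\infty(\R^3)$ equal $1$ near all $Q_lE$. Then
\[
u_\eps=u-\sum_iW_{l_i}\Big(\frac{x-x_i}{r_i}\Big)u(x_i)-\sum_i\curl\Big(\psi\Big(\frac{x-x_i}{r_i}\Big)\Psi_i\Big)
\]
is smooth, divergence free, and vanishes near $S$ and near the spheroids. The corrections are bounded and supported in a set of vanishing measure, and the last sum has a bounded gradient. Hence $u_\eps\to u$ and
\[
\|\nabla u_\eps\|^2\le\|\nabla u\|^2+(1+\delta)\int m_\eps u\cdot u+o(1).
\]
A diagonal argument in $\delta$ concludes.

\emph{Proof of ($\Gamma$1).} Let $u_\eps\to u$ have bounded energy. Then $u\in V_S$. Let $\xi_i$ be the mean of $u_\eps$ over $B_i=B(x_i,\eps^2)$. We claim that, uniformly in $i$,
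\begin{equation}\label{cell}
\int_{B_i}|\nabla u_\eps|^2\ge(1-o(1))\,r_iR_{l_i}\xi_i\cdot\xi_i .
\end{equation}
After rescaling, this concerns divergence-free fields $v_\varrho$ on balls of radius $\varrho\to\infty$ that vanish on $E$ and have means $\xi_\varrho\to\xi$, $|\xi|=1$. If their Dirichlet integrals are bounded, then $\xi_\varrho-v_\varrho$ is bounded in $L^6$ by the Sobolev--Poincar\'e inequality. Every weak limit is a competitor in the definition of $R\xi\cdot\xi$, and \eqref{cell} follows by lower semicontinuity.

By the same inequality, $\xi_i$ differs from the mean of $u_\eps$ over cube $i$ by at most $C\eps^{-1}$ times the $L^2$ norm of $\nabla u_\eps$ on that cube. So the step function with values $\xi_i$, defined on all cubes, converges to $u$ in $L^2$. The sum of the right-hand sides of \eqref{cell} thus tends to $\int mu\cdot u$. Finally, $|\bigcup B_i|\to0$, so the Dirichlet integral outside the balls is at least $\|\nabla u\|^2-o(1)$.
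\end{proof}

\subsection{Stability of solutions}
In the next two lemmas $\nu$ is fixed, and $K_n$ are compact sets converging to a medium $(S,m)$.

\begin{lem}\label{lem:LH}
Let $u_n$ be weak solutions for $K_n$ with data $u_{0,n}\to u_0$ in $L^2$. Then a subsequence converges in $L^2(0,T;L^2)$ to a weak solution $u$ in $(S,m)$ with datum $u_0$. Moreover, $\int_0^ta(u)\le\liminf\int_0^t\|\nabla u_n\|^2$ for all $t$.
\end{lem}

\begin{proof}
The $u_n$ are bounded in $L^\infty L^2\cap L^2H^1$. Testing \eqref{weak} with $\cR_ng$, $g\in L^2$, shows that $\partial_t\cR_nu_n$ is bounded in $L^{4/3}L^2$. As $\cR_nu_n$ is bounded in $L^\infty H^1$, a subsequence converges in $C([0,T];L^2)$. Hence $\cR u_n$ is a Cauchy sequence in $L^\infty L^2$.

For every $\delta>0$ there is $N$ such that
\[
\|f-g\|\le\delta(\|f\|_{H^1}+\|g\|_{H^1})+N\|\cR(f-g)\|\qquad\text{for }f\in V_{K_n},\ g\in V_{K_{n'}},\ n,n'\ge N.
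\]
Otherwise, normalized counterexamples would converge in $L^2$ to $f\ne g$ with $\cR(f-g)=0$. But $f,g\in X$ by ($\Gamma$1), and $\cR$ is injective on $X$. It follows that $u_n\to u$ in $L^2L^2$, hence in $L^2L^4$, and along a subsequence for almost every $t$.

Fatou's lemma and ($\Gamma$1) give the last assertion and \eqref{energy}. We have $\cR_ng\to\cR g$ in $L^4$ and $a_n(u_n,\cR_ng)=(u_n,g-\cR_ng)$. So we can pass to the limit in \eqref{weak} and obtain it for $\phi=\cR g$. These functions are dense in $X$.
\end{proof}

\begin{lem}\label{lem:persist}
Let $u$ be a nondegenerate stationary solution in $(S,m)$. Then, for large $n$, there are stationary solutions $u_n$ for $K_n$ with $u_n\to u$ in $L^2$.
\end{lem}

\begin{proof}
Put $N(u)=u+\nu^{-1}(Ae_3-u\cdot\nabla u)$. The maps $Y=N\circ\cR$ and $Y_n=N\circ\cR_n$ send $H^{-1}$ to $L^{3/2}$, which is compactly embedded in $H^{-1}$. If $g=Y_n(g)$, then $\cR_ng$ is a stationary solution for $K_n$. Moreover, $g_0=N(u)$ is a fixed point of $Y$ with $\cR g_0=u$.

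Let $Y'$ be the derivative of $Y$ at $g_0$. By nondegeneracy, $I-Y'$ has a bounded inverse $Z$ on $H^{-1}$. Consider
\[
\Psi_n(g)=g-Z(g-Y_n(g))=Y_n(g)-Y'Z(g-Y_n(g)).
\]
The second formula shows that $\|\Psi_n(g)\|_{L^{3/2}}\le C_0$ if $\|g-g_0\|_{H^{-1}}\le1$, with $C_0\ge\|g_0\|_{L^{3/2}}$ independent of $n$. For $\delta\le1$, the set
\[
\mathcal B=\{g:\ \|g-g_0\|_{H^{-1}}\le\delta,\ \|g\|_{L^{3/2}}\le C_0\}
\]
is convex and compact in $H^{-1}$. By \eqref{resconv}, $\cR_n\to\cR$ in $L^4$ and $Y_n\to Y$ in $H^{-1}$, both uniformly on $\mathcal B$. Thus $\|\Psi_n(g)-g_0\|_{H^{-1}}\le C\delta^2+o(1)$ on $\mathcal B$. For small $\delta$ and large $n$, Schauder's theorem gives a fixed point $g\in\mathcal B$. Then $g=Y_n(g)$ and $\|\cR_ng-u\|\le\delta+o(1)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{The induction step}\label{sec:step}
The constant $A$ is fixed in Section \ref{sec:flow}. For $\delta>0$ we consider two properties of a compact set $K$.
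\begin{enumerate}
\item[(U$_\delta$)] There are $\nu<\delta$ and $u_0\in\cD_K$ with $\|u_0-\bar u\|<\delta$ such that all weak solutions with this viscosity and datum satisfy $\nu\int_0^t\|\nabla u\|^2\ge A^2t-\delta$ for $t\le T$.
\item[(S$_\delta$)] For some $\nu<\delta$ there is a stationary solution with $\|u\|<4A$ and $\int u_3>A/2$.
\end{enumerate}

\begin{prop}\label{prop:step}
Let $K$ be admissible, let $\delta>0$, and let \textup{(P)} be one of the properties \textup{(U$_\delta$)}, \textup{(S$_\delta$)}. There are an admissible set $K'\subset K$ with $|K'|<\delta$, $d(K',K)<\delta$, and a number $\delta'>0$, such that every compact set within distance $\delta'$ of $K'$ has property \textup{(P)}.
\end{prop}

Let $\zeta$ and $\Lambda$ be given by Lemma \ref{lem:mono}(ii). It suffices to find $\nu$ and a medium
\begin{equation}\label{medium}
(S,m),\qquad m=\Lambda\zeta\Id+\nu^{-1}M,
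\end{equation}
with the following properties:
\begin{enumerate}[(M1)]
\item $S\subset\inn K$ is an admissible union of cylinders, and $|S|<\delta$;
\item $M$ takes values in $\cC$ and vanishes outside $\inn K$;
\item whenever compact sets $K_n$ converge to $(S,m)$, they have property (P) for large $n$.
\end{enumerate}
Indeed, (M3) means that (P) holds for all compact sets in a neighbourhood of $(S,m)$. The medium has distance less than $\delta$ from $K$, and Lemma \ref{lem:real} with $O=\inn K$ provides $K'$.

\subsection{Construction of the reference flow}\label{sec:flow}
\emph{The screen.} Since $K$ is admissible, we can select distinct discs $D_j$ of $K$ and a partition of $\T$ into intervals $I_j$ such that $\overline{I_j}$ lies in the projection of $D_j$. Let $s_j$ be the first coordinate of the centre of $D_j$. Mollify the indicator functions of the $I_j$ with an even kernel of small width. This gives a smooth partition of unity $\beta_j$ with $\beta_j\ge1/2$ on $\overline{I_j}$ and $\{s_j\}\times\supp\beta_j\subset D_j$.

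Fix a smooth function $G$ with $G=0$ on $(-\infty,-1]$, $G=1$ on $[1,\infty)$, and $G'>0$ on $(-1,1)$. For small $r>0$ and $0\le x_1\le1$, put
\[
\Theta(x_1,x_2)=\sum_j\beta_j(x_2)\,G\Big(\frac{x_1-s_j}r\Big),\qquad \rho=\partial_1\Theta\ge0 .
\]
Then $\Theta$ increases from $0$ to $1$ along every line $x_2=\text{const}$, and $\supp\rho\subset\inn K$.

\emph{A model flow with a stagnant core.} Choose $f,g\in C_c^\infty(-1,1)$ with $0\le f\le1$ and $g'\le1$, such that $f(y)=1$ and $g(y)=y$ for $|y|\le1/3$. The field
\[
b(y)=\big(1-f(y_1)g'(y_2),\ f'(y_1)g(y_2)\big)
\]
is divergence free. It equals $e_1$ outside $(-1,1)^2$ and vanishes on $[-\frac13,\frac13]^2$. Moreover, $b_1\ge1-f\ge0$. A nonnegative function $\varphi$ with bounded Hessian satisfies $|\nabla\varphi|\le C\sqrt\varphi$. Applying this to $1-f$ and to $b_1$, we get $|b_2|+|\nabla b_1|\le C\sqrt{b_1}$. Since $\partial_2b=(\partial_2b_1,-\partial_1b_1)$, it follows that
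\begin{equation}\label{model}
|b\cdot\nabla b|\le b_1|\partial_1b|+|b_2||\partial_2b|\le Cb_1 .
\end{equation}

\emph{The cylinders.} Let $\ell=r/100$. For every $j$ and every integer $n$ such that $n\ell/4$ is within $\ell/4$ of $I_j$, consider the closed square of half-side $\ell$ with centre
\[
z=\big(s_j+3\ell\,(n\bmod 12),\ n\ell/4\big).
\]
For small $r$ these squares are disjoint. On their union $Q$ we have
\begin{equation}\label{rhoQ}
\rho\ge c_0/r\ge2
\end{equation}
with an absolute constant $c_0$, because $|x_1-s_j|\le r/2$ and $\beta_j\ge1/4$ there. Let $S$ be the union of the closed cylinders of radius $\ell/4$ around the points $z$. Their projections cover $\T$, and $|S|=O(r)$. So (M1) holds for small $r$. Let $\chi:\T^2\to[0,1]$ be smooth, vanish exactly on $S$, and equal $1$ outside the discs $B(z,3\ell/10)$.

\emph{The flow.} In the square with centre $z$, put $y=(x-z)/\ell$ and $\eta=x_2-\ell f(y_1)g(y_2)$. Outside $Q$, put $\eta=x_2$. Define
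\[
v=(\partial_2\eta,-\partial_1\eta),\qquad \Phi(x_1,x_2)=(x_1,\eta).
\]
Thus $v=b(y)$ in the squares, $v=e_1$ outside, and $v=0$ on the discs $B(z,\ell/3)$. Since $\partial_2\eta\ge0$, the map $\Phi$ sends each square into itself. By \eqref{model} and \eqref{rhoQ}, there is an \emph{absolute} constant $C_1\ge1$ such that
\begin{equation}\label{C1}
|v|\le C_1,\qquad|v\cdot\nabla v|\le\tfrac12C_1\,v_1\,\rho\circ\Phi .
\end{equation}
Given a smooth profile $\vartheta$ on $\T^2$, we set
\begin{equation}\label{U}
U=(v,\ \chi\,\vartheta\circ\Phi).
\end{equation}
This field is smooth, divergence free, and vanishes on $S$. Since $v\cdot\nabla\eta=0$, and $v=0$ wherever $\chi\neq1$,
\begin{equation}\label{UgradU}
U\cdot\nabla U=\big(v\cdot\nabla v,\ v_1\,(\partial_1\vartheta)\circ\Phi\big).
\end{equation}

\emph{The choice of $A$.} For vectors $u\ne0$ and $F$, put $\mu=F\cdot u/|u|^2$, $F^\perp=F-\mu u$, and
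\begin{equation}\label{M}
M[u,F]=\mu\Id+\frac{F^\perp\otimes u+u\otimes F^\perp}{|u|^2}.
\end{equation}
Then $M[u,F]u=F$ and $|M[u,F]-\mu\Id|=|F^\perp|/|u|$. We fix $A\ge2C_1$ so large that
\begin{equation}\label{angle}
|u_h|\le\frac{2C_1}Au_3,\quad|F_h|\le\frac{2C_1}AF_3\qquad\Longrightarrow\qquad|M[u,F]-\mu\Id|\le\frac\theta2\mu .
\end{equation}
This choice does not depend on $K$ or $\delta$. From now on, constants may depend on everything chosen so far, but not on $\nu$.

\subsection{Proof of Proposition \ref{prop:step} for property (U$_\delta$)}
Choose a smooth function $\sigma:\T\to(0,1/3)$ with
\[
\sigma(x_2)\ge2r+\max\{s_j:\ x_2\in\supp\beta_j\},
\]
with equality outside a set of small measure. For $0\le x_1\le1$ and $0\le t\le T$, let
\[
\vartheta=A\Big(2-\Theta+G\Big(\frac{x_1-t-\sigma(x_2)}r\Big)\Big).
\]
This function equals $2A$ near $x_1=0$ and $x_1=1$, so it is smooth on $\T^2$. The last term vanishes on $\supp\rho$, and it is nonzero only where $\Theta=1$. Hence $A\le\vartheta\le2A$, and $\vartheta$ is independent of time on $\supp\rho$. Also, $\partial_t\vartheta+\partial_1\vartheta=-A\rho$.

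The corresponding field \eqref{U} is bounded by $3A$. At $t=0$ it equals $\bar u$ outside a set whose measure is as small as we like, provided the mollification width, $r$, and the exceptional set of $\sigma$ are small. We fix these so that $\|U(0)-\bar u\|<\delta$.

By \eqref{UgradU},
\[
\partial_tU+U\cdot\nabla U=-F,\qquad F=\big(-v\cdot\nabla v,\ Av_1\,\rho\circ\Phi\big).
\]
Where $F\ne0$, we have $v_1\ne0$ by \eqref{C1}. There $\chi=1$, $U_3\ge A$, and $U$ is independent of time. We define $M=M[U,F]$ on $\{F\ne0\}$ and $M=0$ elsewhere. By \eqref{C1} and \eqref{angle}, $M$ satisfies (M2). It is bounded and independent of $t$ and $\nu$, and $U$ solves \eqref{EB}. Using $\int(v\cdot\nabla v)\cdot v=0$ and $v_1=\partial_2\eta$, we compute
\begin{equation}\label{power}
\int MU\cdot U=A\int\partial_2\eta\,(\rho\vartheta)\circ\Phi=A\int\rho\vartheta=A^2\int(2-\Theta)\partial_1\Theta=\frac32A^2 .
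\end{equation}

Let $u$ be any weak solution in the medium \eqref{medium} with datum $U(0)$, and let $w=u-U$. In \eqref{relen}, the terms containing $M$ cancel by \eqref{EB}. What remains is
\[
\tfrac12\|w(t)\|^2\le\int_0^t\|\nabla U\|_{L^\infty}\|w\|^2+\nu\|\Delta U-\Lambda\zeta U\|\,\|w\|\,ds .
\]
Gr\"onwall's inequality gives $\|w(t)\|\le C\nu$. Together with \eqref{power}, this yields
\begin{equation}\label{lower}
\nu\int_0^ta(u)\ge\int_0^t\!\!\int Mu\cdot u\ge\frac32A^2t-C\nu\ge A^2t-\frac\delta2\qquad\text{for }t\le T,
\end{equation}
once $\nu<\delta$ is small. We fix such a $\nu$.

It remains to check (M3). Let $K_n\to(S,m)$. By ($\Gamma$2), there are $u_{0,n}\in\cD_{K_n}$ with $u_{0,n}\to U(0)$ in $L^2$. Suppose that, along a subsequence, there are weak solutions $u_n$ with these data and times $t_n\to t_*$ such that $\nu\int_0^{t_n}\|\nabla u_n\|^2<A^2t_n-\delta$. Then $t_*>0$. Lemma \ref{lem:LH} produces a weak solution $u$ in $(S,m)$ with $\nu\int_0^ta(u)\le A^2t_*-\delta$ for all $t<t_*$. This contradicts \eqref{lower}. \qed

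\subsection{Conclusion}
Proposition \ref{prop:step} for property (S$_\delta$) is proved in Section \ref{sec:stat}. Taking it for granted, we prove Theorem \ref{thm:main}.

Start with any admissible $K_0$ and $\delta_0=1$. Apply the proposition to $K_{k-1}$ with $\delta=\delta_{k-1}/2$, for (U$_\delta$) if $k$ is odd and for (S$_\delta$) if $k$ is even. We obtain admissible sets $K_k\subset K_{k-1}$ and numbers $0<\delta_k\le\delta_{k-1}/2$ such that
\[
|K_k|<\delta_{k-1},\qquad d(K_k,K_{k-1})<\delta_{k-1}/2,
\]
and such that every compact set within distance $\delta_k$ of $K_k$ has the $k$-th property.

Let $K=\bigcap K_k$. It has measure zero, and its complement is an increasing union of connected open sets. By Lemma \ref{lem:mono}(i),
\[
d(K,K_k)\le\sum_{j\ge k}\delta_j/2\le\delta_k .
\]
So $K$ has the $k$-th property for every $k$. The odd indices give (a). The even indices give (b), since testing the stationary equation with $u$ yields $\nu\|\nabla u\|^2=A\int u_3$. \qed

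\section{Adaptations for stationary flows}\label{sec:stat}

We now prove Proposition \ref{prop:step} for property (S$_\delta$). We keep the construction of Section \ref{sec:flow}, but take the profile
\[
\vartheta=A(2+x_1-\Theta),\qquad0\le x_1\le1 .
\]
It is smooth on $\T^2$, with $A\le\vartheta\le3A$ and $\partial_1\vartheta=A(1-\rho)$. For small $r$, the field \eqref{U} satisfies $\|U\|<4A$ and $\int U_3>A/2$. By \eqref{UgradU},
\begin{equation}\label{F0}
F^0:=Ae_3-U\cdot\nabla U=\big(-v\cdot\nabla v,\ A(1-v_1+v_1\,\rho\circ\Phi)\big).
\end{equation}
Outside $Q$ we have $F^0=A\rho e_3$. On $Q$, \eqref{rhoQ} gives $F^0_3\ge A(1+\frac12v_1\,\rho\circ\Phi)$. In particular, $F_3^0>0$ on $\{\rho>0\}$, and $|F^0_h|\le C_1F_3^0/A$ everywhere.

In the stationary problem we cannot rely on Gr\"onwall's inequality, so we need an exact solution. Errors of size $\nu$ can be absorbed into $M$, but only inside $\{\rho>0\}$. We first move them there.

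\subsection{Correction of the outer flow}
Let $B=(1,0,\vartheta)$, so that $U=B$ outside $Q$ and $B\cdot\nabla B=A(1-\rho)e_3$. Choose a smooth function $\tilde\rho(x_1,x_2)\ge0$ with compact support in $\{\rho>0\}$ and $\int_\T\tilde\rho\,dx_1=1$ for all $x_2$.

\begin{lem}\label{lem:UC}
Let $z\in H^5$ be divergence free with $B\cdot\nabla z=z_3\nabla\vartheta+\nabla\pi$ and $\tilde\rho z=0$. Then $z=0$.
\end{lem}

\begin{proof}
Put $Z=(z,\nabla z)$. Taking the divergence and the gradient of the equation, we find
\begin{equation}\label{system}
|\Delta\pi|\le C|Z|,\qquad|B\cdot\nabla Z|\le C(|Z|+|\nabla\pi|+|\nabla^2\pi|).
\end{equation}
Let $\Sigma=\supp z$, and let an open ball disjoint from $\Sigma$ touch $\Sigma$ at $x_0$. We may assume that $\pi=0$ in this ball. We claim that $B(x_0)$ is tangent to the ball.

Suppose it is not. Take a smaller ball $B(x_*,\varrho)$ that is internally tangent at $x_0$, and put $\varphi=e^{-\kappa|x-x_*|^2}-e^{-\kappa\varrho^2}$. For a large fixed $\kappa$, all large $\tau$, and $f$ supported in a small neighbourhood of $x_0$, we have
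\[
\tau\|e^{\tau\varphi}\nabla f\|^2+\tau^{-1}\|e^{\tau\varphi}\nabla^2f\|^2\le C\|e^{\tau\varphi}\Delta f\|^2,\qquad \tau\|e^{\tau\varphi}f\|\le C\|e^{\tau\varphi}B\cdot\nabla f\|.
\]
The first inequality is the classical Carleman estimate \cite[Section 8.3]{Ho63}. The second follows by an integration by parts, since $B\cdot\nabla\varphi\ne0$ near $x_0$.

Apply them to $\psi\pi$ and $\psi Z$, where $\psi$ is a cutoff equal to $1$ near $x_0$. The commutators with $\psi$ are supported outside the larger ball and away from $x_0$, where $\varphi\le-c<0$. By \eqref{system},
\[
\tau^2\|e^{\tau\varphi}\psi Z\|^2\le C\tau\|e^{\tau\varphi}\psi Z\|^2+C\tau e^{-2c\tau}.
\]
Letting $\tau\to\infty$, we get $Z=0$ near $x_0$. This contradicts $x_0\in\Sigma$ and proves the claim.

By Bony's theorem \cite[Th\'eor\`eme 2.1]{Bo69}, a closed set is invariant under the flow of a Lipschitz field that is tangent to it in this sense. Every trajectory of $B$ meets the open set $\{\tilde\rho>0\}$, which is disjoint from $\Sigma$. Hence $\Sigma$ is empty.
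\end{proof}

\begin{lem}\label{lem:outer}
For small $\nu$ there are smooth $w,q,h$ with $\dv w=0$, $\supp h\subset\supp\tilde\rho$, and $\|w\|_{H^5}+\|h\|_{H^5}\le C\nu$, such that $u^0=B+w$ satisfies
\begin{equation}\label{outer}
u^0\cdot\nabla u^0-\nu\Delta u^0+\nu\Lambda\zeta u^0+\nabla q=A(1-\rho)e_3+h\qquad\text{in }\T^3.
\end{equation}
\end{lem}

\begin{proof}
For $\lambda>0$, consider the following operator on divergence-free fields, and its $L^2$ adjoint:
\[
\cA w=\mathbb P(B\cdot\nabla w+w\cdot\nabla B+\lambda\tilde\rho w)-\nu\Delta w,\qquad
\cA^*z=\mathbb P(-B\cdot\nabla z+z_3\nabla\vartheta+\lambda\tilde\rho z)-\nu\Delta z .
\]

\emph{Step 1: a priori estimate.} We claim that for a large fixed $\lambda$ and all small $\nu$,
\begin{equation}\label{garding}
\|w\|_{H^5}+\sqrt\nu\,\|w\|_{H^6}\le C(\|\cA w\|_{H^5}+\|w\|),
\end{equation}
and that the same holds for $\cA^*$.

Write the projection as a pressure gradient $\nabla\pi$. Then $\Delta\pi$ is of first order in $w$, so $\|\pi\|_{H^5}\le C_\lambda\|w\|_{H^4}$. Let $\varphi(x_1,x_2)$ be a periodic solution of $\partial_1\varphi=\tilde\rho-1$, and put $W=e^{2\lambda\varphi}$. Apply $\partial^\alpha$ with $|\alpha|=5$, multiply by $Wy$, where $y=\partial^\alpha w$, and sum over $\alpha$. The main terms give
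\[
\int Wy\cdot(B\cdot\nabla y+\lambda\tilde\rho y)=\lambda\int W|y|^2 .
\]
The viscous term is at least $\nu\int W|\nabla y|^2-C_\lambda\nu\|w\|_{H^5}^2$. The other terms with five derivatives on $w$ are bounded by $C\|\nabla B\|_{L^\infty}\sum_\alpha\int W|y|^2$, with $C$ independent of $\lambda$. They are absorbed when $\lambda$ is large. The pressure contributes $-\int(y\cdot\nabla W)\,\partial^\alpha\pi$. This and all lower-order terms are bounded by $C_\lambda\|w\|_{H^5}\|w\|_{H^4}$. Interpolation gives \eqref{garding}. For $\cA^*$ we use the weight $1/W$.

\emph{Step 2: observability.} Let $\cH c=\mathbb P(\tilde\rho\,e^{\Delta}c)$, so that $\cH^*z=e^\Delta(\tilde\rho z)$. The operator $\mathcal G=\cA\cA^*+\cH\cH^*$ is self-adjoint, nonnegative, and elliptic of fourth order. Let $\epsilon^2$ be its lowest eigenvalue, with a smooth eigenfunction $z$, $\|z\|=1$. We claim that $\epsilon$ is bounded away from zero as $\nu\to0$.

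Put $y=\cA^*z$. Then $\|y\|^2+\|\cH^*z\|^2=\epsilon^2$ and $\cA y=\epsilon^2z-\cH\cH^*z$. By \eqref{garding},
\[
\|y\|_{H^5}\le C(\epsilon^2\|z\|_{H^5}+\epsilon),\qquad\|z\|_{H^5}\le C(\|y\|_{H^5}+1).
\]
If $\epsilon\to0$ along a sequence $\nu\to0$, then $z$ is bounded in $H^5$. A limit point has norm one and satisfies the assumptions of Lemma \ref{lem:UC}. This is a contradiction.

\emph{Step 3: the linear problem.} Given $g\in H^5$, let
\[
z=\mathcal G^{-1}\mathbb Pg,\qquad w=\cA^*z,\qquad c=-\cH^*z,\qquad h=\tilde\rho\,(e^\Delta c-\lambda w).
\]
By Step 2, $\|w\|+\|c\|\le C\|g\|$. Moreover, $\cA w=\mathbb Pg+\cH c$. Using \eqref{garding}, we obtain
\[
\mathbb P(B\cdot\nabla w+w\cdot\nabla B)-\nu\Delta w=\mathbb P(g+h),\qquad
\|w\|_*+\|h\|_{H^5}\le C\|g\|_{H^5},
\]
where $\|w\|_*$ denotes the left-hand side of \eqref{garding}.

\emph{Step 4: the nonlinear problem.} Equation \eqref{outer} corresponds to
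\[
g=\nu\Delta B-\nu\Lambda\zeta(B+w)-w\cdot\nabla w.
\]
Since $\|w\cdot\nabla w'\|_{H^5}\le C\nu^{-1/2}\|w\|_*\|w'\|_*$, Step 3 defines a contraction on a ball $\|w\|_*\le C\nu$ for small $\nu$. The fixed point is smooth by elliptic regularity.
\end{proof}

\subsection{An exact stationary solution}
We cut off $w$ around each cylinder, and restore the divergence with Bogovski\u\i's operator \cite[Section III.3]{Ga11} in the shell $\{\ell/3<|x_h-z|<\ell/2\}$. The compatibility condition holds because $\dv w=0$ on $\T^3$. This gives a smooth divergence-free field $\tilde w$ with $\|\tilde w\|_{H^5}\le C\nu$, which equals $w$ outside $Q$ and vanishes on the discs $B(z,\ell/3)$. Put
\[
u=U+\tilde w,\qquad F=Ae_3-u\cdot\nabla u+\nu\Delta u-\nu\Lambda\zeta u-\nabla q .
\]
By \eqref{outer}, $|\nabla q|\le C\nu$, and $F=A\rho e_3-h$ outside $Q$. Comparing with \eqref{F0}, we see that $F-F^0$ is $O(\nu)$ and is supported in $Q\cup\supp\tilde\rho$. On this compact set, $F_3^0$ has a positive lower bound. Hence $|F_h|\le2C_1F_3/A$ everywhere for small $\nu$.

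On the discs $B(z,\ell/3)$, the field $u$ is a multiple of $e_3$, which is positive outside $S$. Elsewhere, $U_3\ge A$ and $|U_h|\le C_1$. So $u\ne0$ and $|u_h|\le2C_1u_3/A$ outside $S$.

We define $M=M[u,F]$ outside $S$. This field is locally bounded and, by \eqref{angle}, satisfies (M2). Since $Mu=F$ is bounded, $u$ belongs to the space $X$ of the medium \eqref{medium}. By the definition of $F$, it is a stationary solution in this medium. For small $\nu<\delta$ we also have $\|u\|<4A$ and $\int u_3>A/2$.

Finally, choose a small ball $O$ with closure in $\{\rho>0\}\setminus Q$ on which $\nabla\rho\ne0$. There $u\cdot\nabla u=A(1-\rho)e_3+O(\nu)$ in $C^1$. So, for small $\nu$,
\begin{equation}\label{curl}
\curl(u\cdot\nabla u)\ne0\qquad\text{everywhere in }O.
\end{equation}
We fix such a $\nu$. In view of Lemma \ref{lem:persist}, property (M3) follows if $u$ is nondegenerate.

\subsection{Nondegeneracy}
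We now perturb $M$ inside $O$ without changing $u$. By \eqref{angle}, all sufficiently small perturbations supported in $O$ preserve (M2).

Elements $w\in\ker L$ and $z\in\ker L^*$ are divergence free and satisfy, outside $S$,
\begin{align}
-\nu\Delta w+\nu mw+u\cdot\nabla w+w\cdot\nabla u+\nabla\pi&=0,\label{lin}\\
-\nu\Delta z+\nu mz-u\cdot\nabla z+\textstyle\sum_jz_j\nabla u_j+\nabla\pi&=0.\label{adj}
\end{align}
They are of class $C^1$ there. We use unique continuation for the Stokes system with locally bounded lower-order terms \cite{LUW10}: a solution on a connected open set that vanishes on a nonempty open subset vanishes identically.

\emph{Step 1: excluding solutions parallel to $u$.} On a box $O'\Subset O$, choose smooth coordinates $(s,y_1,y_2)$ in which $u=\partial_s$. Let $\varpi$ be a continuous, nowhere differentiable function. Let $q_1\in C^1_c(O)$ satisfy $\nabla q_1=\varpi(s)\nabla s$ on $O'$. Replace $M$ by $M+\tau M[u,\nabla q_1]$ with a small $\tau\ne0$. This only changes the pressure, so $u$ remains a stationary solution.

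We claim that a divergence-free solution of \eqref{lin} or \eqref{adj} of the form $\alpha u$, with scalar $\alpha$, on a box $O''\subset O'$ vanishes on $O''$. The divergence condition gives $\alpha=\alpha(y)$. Since $\nu mu=\nu\Lambda\zeta u+F+\tau\varpi(s)\nabla s$, either equation takes the form
\[
\tau\alpha\,\varpi(s)\nabla s+\nabla\pi=\mathcal L\alpha ,
\]
where $\mathcal L$ is a differential operator with smooth coefficients. Take the exterior derivative, and test its $ds\wedge dy_i$ component with a function $\psi(y)$. We find that $\varpi(s)\int\psi\,\partial_{y_i}\alpha\,dy$ is smooth in $s$. Hence $\alpha$ is constant.

Now $-\nu\Delta u+\nu mu+u\cdot\nabla u$ and $\sum_ju_j\nabla u_j$ are gradients on $O''$. So both equations reduce to $\alpha\curl(u\cdot\nabla u)=0$. By \eqref{curl}, $\alpha=0$, which proves the claim.

\emph{Step 2: reducing the kernel.} We add to $M$ continuous symmetric fields $P$ that are compactly supported in $O'$ and satisfy $Pu=0$. They affect neither the equation for $u$ nor Step 1.

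Suppose that $\ker L\ne\{0\}$. Since $L$ has index zero, there are nonzero $w\in\ker L$ and $z\in\ker L^*$. Let $w^\perp,z^\perp$ be their components orthogonal to $u$. By Step 1 and unique continuation, each of them is nonzero on a dense open subset of $O'$. Take a nontrivial $\psi\in C_c^\infty(O')$, $\psi\ge0$, and put
\[
P=\psi\,(w^\perp\otimes z^\perp+z^\perp\otimes w^\perp).
\]
Then $Pu=0$ and
\[
\int Pw\cdot z=\int\psi\big(|w^\perp|^2|z^\perp|^2+(w^\perp\cdot z^\perp)^2\big)>0 .
\]
It follows that $\dim\ker(L+tP)<\dim\ker L$ for all small $t\ne0$. Otherwise, since $L$ is Fredholm, there would be $w_t\in\ker(L+tP)$ with $w_t\to w$ along a sequence $t\to0$. Pairing $(L+tP)w_t=0$ with $z$ would give $\int Pw_t\cdot z=0$, which is impossible.

After finitely many such perturbations, each as small as we like, $u$ is nondegenerate. The medium \eqref{medium} then satisfies (M1)--(M3). This completes the proof of Proposition \ref{prop:step}, and with it that of Theorem \ref{thm:main}. \qed

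\end{document}
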